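\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Rigidity Result for Stable Harmonic Maps\\ from Flat Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be a smooth stable harmonic map from a flat torus of any
dimension to an irreducible Hermitian symmetric space of compact
type. We show that $\phi$ is a linear projection onto an abelian
variety followed by a holomorphic map. The proof also determines all
harmonic morphisms from flat tori to Riemann surfaces.
\end{abstract}

\section{Introduction}

A classical theorem of Lichnerowicz \cite{li} says that a holomorphic
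map between compact K\"ahler manifolds minimizes energy in its
homotopy class. The converse question, whether a stable harmonic map
must be holomorphic, has been studied since the work of Siu-Yau
\cite{sy} on the Frankel conjecture. For maps from a closed Riemann
surface to an irreducible Hermitian symmetric space of compact type,
the answer is yes up to orientation, by Burns-Burstall-de
Bartolomeis-Rawnsley \cite{bbbr}. See \cite{oh} for the case where the
domain is $\CP^n$, and \cite{bbbr} and \cite{ch} for necessary
conditions on a general domain. In this paper we answer the question
for flat tori of every dimension. To our knowledge, the higher
dimensional cases known before are those covered by the classification
of harmonic morphisms in dimension three \cite{bw1} and dimension four
\cite{wo}, \cite{vi}. The result is an analogue of Micallef's theorem
\cite{mi} on stable minimal surfaces in flat four-tori.

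Let $\T=\R^n/\Lambda$, where $\Lambda$ is a lattice. All maps in this
paper are smooth. A harmonic map is \emph{stable} if its second
variation of energy is nonnegative. The torus has no preferred complex
structure, and $n$ may be odd, so the complex structure has to be
found from the map. We call a map $\phi$ from $\T$ to a complex
manifold \emph{essentially holomorphic} if there are a subtorus
$\T_0$ and a constant orthogonal complex structure on the flat torus
$\T/\T_0$ such that $\phi$ is the projection to $\T/\T_0$ followed by a
holomorphic map.

\vskip 10pt \noindent {\bf Theorem A} {\it Let $N$ be an irreducible
Hermitian symmetric space of compact type. For a harmonic map
$\phi:\T\to N$ the following are equivalent.
\begin{enumerate}
\item $\phi$ is stable.
\item $\phi$ is essentially holomorphic, with $\T/\T_0$ an abelian
variety.
\item $\phi$ minimizes energy in its homotopy class.
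\end{enumerate}}

The targets include $S^2$, $\CP^m$ and the complex Grassmannians. If
$N$ is reducible, the theorem applies to each component of $\phi$, so
a stable map is still minimizing.

Stability is used only to derive a local condition. Following Loubeau
\cite{lo}, we call $\phi$ a \emph{pseudo harmonic morphism} if
$u=f\circ\phi$ is harmonic for every local holomorphic function $f$ on
the target. Since $u^2$ is then harmonic too,
\begin{equation}\label{phm}
\Delta u=0,\qquad \nabla u\cdot\nabla u=0,
\end{equation}
where the dot is the complex bilinear extension of the Euclidean inner
product. The general form of our result is a Bernstein type theorem
for this system.

\vskip 10pt \noindent {\bf Theorem B} {\it Every pseudo harmonic
morphism from $\T$ to a complex projective manifold is essentially
holomorphic, with $\T/\T_0$ an abelian variety.} \vskip 10pt

The system (\ref{phm}) has many local solutions that are not
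holomorphic for any constant complex structure \cite{bw2}, so the
proof has to be global. We complexify $\phi$ and pull back a
hyperplane. This gives a periodic complex hypersurface in a thin
neighborhood of $\R^n$ in $\C^n$. Its slices parallel to $\R^n$ are
minimal and all have the same volume, and this forces it to extend to
the whole of $\C^n$. We then pass to infinity along the fibers of its
Gauss map, and conclude that the Gauss image lies in an isotropic
subspace. This subspace determines the complex structure.

The minimality of the level sets of (\ref{phm}) is due to Baird-Eells
\cite{be}. Complexifying (\ref{phm}) is a familiar device in the work
of Baird-Wood; see \cite{bw3} for background.

\section{Proof of the Theorems}

We write $z=x+iy\in\C^n$. For a complex subspace $F\subset\C^n$,
$F^\perp$ denotes the orthogonal space for the bilinear product, and
$F$ is \emph{isotropic} if $F\subset F^\perp$. On holomorphic
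functions, $\nabla$ and $\Delta$ mean $(\partial/\partial z_j)$ and
$\sum\partial^2/\partial z_j^2$. For $0<\rho\le\infty$ let
\[\Omega_\rho=\{x+iy:\ |y|<\rho\}.\]
Periodic means invariant under $\Lambda$. We may assume $n\ge2$, since
(\ref{phm}) has only constant solutions when $n=1$.

The following proposition comes from \cite{bbbr} and uses the
averaging method of Lawson-Simons \cite{ls}. We recall the proof.

\begin{pro}\label{stable}
A stable harmonic map $\phi$ from $\T$ to an irreducible Hermitian
symmetric space $(N,J)$ of compact type is a pseudo harmonic morphism.
\end{pro}

\begin{proof}
Put $\phi_j=\partial\phi/\partial x_j$ and
$S=\sum\phi_j\otimes\phi_j$. The second variation is
\[Q(v)=\int_\T|\nabla v|^2-\langle\mathcal Rv,v\rangle,\qquad
\mathcal Rv=\sum_jR(v,\phi_j)\phi_j.\]
Let $K_\alpha$ be a basis of the Killing fields of $N$, orthonormal
for an invariant inner product. Then $\sum K_\alpha\otimes K_\alpha$
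is a multiple of the metric, and each $K_\alpha$ is a Jacobi field
along $\phi$. Since $J$ is parallel,
$\sum Q(JK_\alpha)=\sum Q(K_\alpha)=0$. By stability each $JK_\alpha$
is also a Jacobi field. Comparing the two Jacobi equations gives
$\mathcal RJ=J\mathcal R$. Hence, for $v,w$ of type $(0,1)$,
\[0=\langle\mathcal Rv,w\rangle
=\sum_j\langle R(v,\phi_j^{1,0})\phi_j^{1,0},w\rangle.\]
So $S^{2,0}$ is in the kernel of the curvature operator on symmetric
$(2,0)$-tensors. Calabi-Vesentini \cite{cv} computed the eigenvalues
of this operator for every irreducible Hermitian symmetric space (they
change sign under duality), and none is zero. Thus $S$ has type
$(1,1)$. If $f$ is holomorphic, $\nabla df$ has type $(2,0)$. As
$\phi$ is harmonic, $\Delta(f\circ\phi)=(\nabla df)(S)=0$.
\end{proof}

By a hypersurface we mean a closed complex analytic subset $D$ of pure
codimension one. Near a regular point write $D=\{P=0\}$ with
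$dP\ne0$. The nonzero multiples of $\nabla P$ along $D$ are the
\emph{normals} of $D$. We say $D$ is \emph{null minimal} if
\[\Delta\log P=\frac{P\Delta P-\nabla P\cdot\nabla P}{P^2}\]
is holomorphic near each regular point. This does not depend on $P$.
It means that $\nabla P\cdot\nabla P$ vanishes on $D$, and that
$\Delta P-(\nabla P\cdot\nabla P)/P$ does too. By the identity
theorem, if this holds near one regular point, it holds on the
irreducible component through that point. If we choose
$P=z_1-g(z_2,\dots,z_n)$, then $\nabla P$ is independent of $z_1$, and
the condition says that $P$ satisfies (\ref{phm}) identically.

A \emph{potential} on $\Omega_\rho$ is a holomorphic function
$\Theta\not\equiv0$ such that
\begin{equation}\label{pot}
\Theta\Delta\Theta=\nabla\Theta\cdot\nabla\Theta,\qquad
\Theta(z+\lambda)=e^{h_\lambda(z)}\Theta(z)\quad(\lambda\in\Lambda),
\end{equation}
with $h_\lambda$ holomorphic. The first equation says
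$\Delta\log\Theta=0$, so the zero set of a potential is periodic and
null minimal.

Conversely, every periodic null minimal hypersurface
$D\subset\Omega_\rho$ is the zero set of a potential. Since
$\Omega_\rho$ is convex, $D$ is the divisor of a holomorphic function
$P$. The function $\Delta\log P$ is holomorphic outside a set of
complex codimension two, and hence everywhere. A nonzero differential
operator in $\partial/\partial z_j$ with constant coefficients is
surjective on the holomorphic functions of a convex domain \cite{ma}.
So we can solve $\Delta h=\Delta\log P$ and take $\Theta=e^{-h}P$.

\begin{pro}\label{est}
Let $D$ be the zero set of a potential $\Theta$ on $\Omega_\rho$, and
let $D_y=\{x\in\R^n:x+iy\in D\}$. There is a constant $C$ with the
following properties.
\begin{enumerate}
\item The volume of $D$ in any unit ball of $\C^n$ is at most $C$.
\item For $|y|<\rho$, $x\in\R^n$ and $0<\epsilon\le r\le2$, the set
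$D_y\cap B_r(x)$ can be covered by $C(r/\epsilon)^{n-2}$ balls of
radius $\epsilon$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $U=\log|\Theta|$. We first show that
$\sum\partial^2U/\partial z_j^2=0$ as a distribution. This is clear
off $D$. Near a regular point of $D$, write $\Theta=e^hP^k$ with $P$
satisfying (\ref{phm}). Then $\Delta h=0$. By the chain rule,
$\sum\partial^2/\partial z_j^2$ annihilates $\log(|P|^2+\epsilon)$,
and we let $\epsilon\to0$. Finally, the $\epsilon$-neighborhood of the
singular set has volume $O(\epsilon^4)$ locally. Cutting off a test
function there produces an error bounded by a multiple of the $L^2$
norm of $U$ on this neighborhood. The error tends to zero because
$U\in L^2_{loc}$. In real terms we have shown
\begin{equation}\label{real}
\Delta_xU=\Delta_yU,\qquad \sum_jU_{x_jy_j}=0.
\end{equation}

Let $\sigma$ be the volume measure of $D$, counted with multiplicity,
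and let $\nu$ be a normal with $|\nu|=1$. The Poincar\'e-Lelong
formula gives
\begin{equation}\label{pl}
H_{jk}:=U_{x_jx_k}+U_{y_jy_k}+i(U_{x_jy_k}-U_{y_jx_k})
=2\pi\,\nu_j\bar\nu_k\,\sigma.
\end{equation}
These measures are periodic. Taking the trace, we find that
$\mu:=\Delta_xU$ equals $\pi\sigma$. Since $\nu\cdot\nu=0$, we have
$\re H=\Pi\mu$, where $\Pi$ is the orthogonal projection of $\R^n$
onto the plane spanned by $\re\nu$ and $\im\nu$. By (\ref{real}),
\begin{equation}\label{div}
\sum_j\partial_{x_j}\big((\delta_{jk}-\Pi_{jk})\mu\big)=0,\qquad
\partial_{y_k}\mu=\sum_j\partial_{x_j}\im H_{jk}.
\end{equation}

For each $y$, the function $U(\cdot,y)$ is not identically $-\infty$.
It is harmonic where it is finite, so it is subharmonic. Put
$\mu_y=\Delta_xU(\cdot,y)$, so that $\mu=\mu_y\,dy$. By the $L^1_{loc}$
compactness of subharmonic functions, $\mu_y$ is weakly continuous in
$y$. Integrating the second equation of (\ref{div}) over $\T$ shows
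that
\begin{equation}\label{mass}
\mu_y(\T)\ \text{ is independent of } y.
\end{equation}
This proves (1).

For a test function $\chi(y)\ge0$, the first equation of (\ref{div})
says that $\int\chi(y)\mu_y\,dy$ is the weight of a stationary
$(n-2)$-varifold in $\R^n$. The monotonicity formula \cite{al}, which
does not require rectifiability, applies to it. Letting $\chi$ tend to
a Dirac mass, we see that $r^{2-n}\mu_y(B_r(x))$ is nondecreasing in
$r$ for every $x$ and $y$. (For $n=2$ this is obvious.) With
(\ref{mass}) this gives
\[\mu_y(B_r(x))\le Cr^{n-2}\qquad(r\le4).\]
If $x\in D_y$, then $U(x',y)\le\log|x'-x|+O(1)$ near $x$. Jensen's
formula gives
\[\int_r^1\frac{\mu_y(B_s(x))}{|S^{n-1}|\,s^{n-1}}\,ds
\ge\log\frac1r-O(1)\qquad(r\to0).\]
By monotonicity, $\mu_y(B_r(x))\ge|S^{n-1}|\,r^{n-2}$ for all $r$. The
two bounds, applied to a maximal $\epsilon$-separated subset of
$D_y\cap B_r(x)$, prove (2).
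\end{proof}

The next step uses Hartogs' idea of applying the mean value inequality
to a radius of convergence.

\begin{pro}\label{ext}
Every potential on $\Omega_\rho$ extends to a potential on $\C^n$.
\end{pro}

\begin{proof}
Each $h_\lambda$ in (\ref{pot}) is harmonic on $\R^n$ and is therefore
entire. So any holomorphic extension of $\Theta$ to a larger tube is
again a potential. It suffices to show that $\Theta$ extends to a
larger tube whenever $\rho<\infty$.

Define $R(z)$ by
\[-\log R(z)=\limsup_{j\to\infty}\ \frac1j\log\max_{|\zeta|=1}
\frac{|(\zeta\cdot\nabla)^j\Theta(z)|}{j!},\qquad\zeta\in\C^n.\]
The expansion of $\Theta$ at $z$ in homogeneous polynomials converges
on the ball of radius $R(z)$. The functions under the $\limsup$ are
plurisubharmonic. By Cauchy's estimates they are locally bounded above,
uniformly in $j$. By Fatou's lemma, $-\log R$ satisfies the sub-mean
value inequality on closed balls in complex affine subspaces.

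Let $d(z)=\operatorname{dist}(x,D_y)$. On the real ball $B_{d(z)}(x)$,
the function $\log\Theta(\cdot+iy)$ has a harmonic branch. Its Taylor
series converges on a complex ball of radius $c_nd(z)$. Hence
\begin{equation}\label{rad}
R(z)\ge c_nd(z).
\end{equation}

Fix $z_0=x_0+iy_0\in\Omega_\rho$ and a linear hyperplane
$L\subset\R^n$ orthogonal to $y_0$. Put
$\delta=\min\{1,\frac12\sqrt{\rho^2-|y_0|^2}\}$. The ball
\[\mathcal B=\{z_0+\xi+i\eta:\ \xi,\eta\in L,\
|\xi|^2+|\eta|^2\le\delta^2\}\]
lies in $\Omega_\rho$. Fix $\eta$ and $\epsilon\le\delta$. By
Proposition \ref{est}(2), the set of $\xi$ where $d<\epsilon$ is
covered by $C(\delta/\epsilon)^{n-2}$ balls of radius $2\epsilon$.
Since $\dim L=n-1$, its measure is at most $C\epsilon\delta^{n-2}$.
Thus $\{d<\epsilon\}$ occupies at most a fraction $C\epsilon/\delta$
of $\mathcal B$, and the average of $\log^+(\delta/d)$ over
$\mathcal B$ is bounded independently of $z_0$. The sub-mean value
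inequality and (\ref{rad}) now give
\[R(z_0)\ge c\,\delta,\]
with $c>0$ independent of $z_0$.

Choose $\rho'<\rho$ so close to $\rho$ that
\[r:=c\min\{1,\tfrac12\sqrt{\rho^2-\rho'^2}\}>\rho-\rho'.\]
The expansions at points of $\Omega_{\rho'}$ converge on balls of
radius $r$. If two such balls meet, their intersection is convex and
meets $\Omega_{\rho'}$, so the two expansions agree on it. They
therefore extend $\Theta$ to $\Omega_{\rho'+r}$.
\end{proof}

\begin{pro}\label{count}
There is a countable family $\mathcal F(\Lambda)$ of isotropic
subspaces of $\C^n$ with the following property. If the normals of a
periodic null minimal hypersurface $D\subset\C^n$ span an isotropic
subspace $F$, then $F\in\mathcal F(\Lambda)$.
\end{pro}

\begin{proof}
Take a potential for $D$, and let $H$ be as in (\ref{pl}). For a
continuous $\chi\ge0$ with $\int_{\R^n}\chi=1$, put
\[M=\int_{\T\times\R^n}\chi(y)\,dH.\]
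This converges by (\ref{mass}). Up to a universal factor, $\im H$ is
the $dx\wedge dx$ part of the current of integration over the divisor.
Suppose $\chi$ has compact support. The entries of $\im M$ are then,
up to this factor and sign, the pairings of the current with the
closed forms $\chi\,dy_1\wedge\dots\wedge dy_n\wedge dx_I$, $|I|=n-2$.
So $\im M$ depends only on the class of the divisor in
$H^2(\C^n/\Lambda;\mathbb Z)$. By (\ref{mass}) and approximation, the
same holds without compact support. Thus $\im M$ has countably many
possible values.

Now take $\chi>0$. By (\ref{pl}), $M$ is a nonnegative Hermitian
matrix with range $F$, and $\bar M$ has range $\bar F$. Since $F$ is
isotropic, these ranges are orthogonal for the Hermitian product.
Hence $F$ is the sum of the positive eigenspaces of
$M-\bar M=2i\im M$.
\end{proof}

We now locate the Gauss image. Step 2 below is in the spirit of the
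study of closures of algebraic varieties in tori \cite{uy}, \cite{ps}.

\begin{pro}\label{gauss}
Let $D\subset\C^n$ be a periodic null minimal hypersurface such that
$D/\Lambda$ is irreducible. Then the normals of $D$ span an isotropic
subspace.
\end{pro}

\begin{proof}
We use induction on $n$. For $n=1$ there is no nonempty null minimal
hypersurface. By irreducibility, it is enough to find an isotropic
subspace that contains the normals on some nonempty open set of
regular points.

\medskip\noindent\emph{Step 1. The fibers of the Gauss map.}
Choose a small connected open set $D^\circ$ of regular points, with
defining function $P$ and normal $\nu=\nabla P$, on which the Gauss
map $[\nu]:D^\circ\to\CP^{n-1}$ has constant rank. Let
$A_z\subset T_zD=\nu^\perp$ be the kernel of its differential. Since
the Hessian of $P$ is symmetric,
\begin{equation}\label{aperp}
A_z^\perp=\C\nu+d\nu(T_zD).
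\end{equation}
This is the tangent space to the cone over the Gauss image, so it is
constant along each fiber. We recover the classical fact that the
fibers are open subsets of affine spaces. As $D$ is a closed analytic
subset of $\C^n$,
\begin{equation}\label{rule}
z+A_z\subset D.
\end{equation}
Because $\nu\cdot\nu=0$ on $D$, (\ref{aperp}) also shows that
$\nu\in A_z$.

Let $\mathcal A=\{(z,a):z\in D^\circ,\ a\in A_z\}$, a holomorphic
vector bundle over $D^\circ$. Let $W(z,a)\subset\C^n$ be the image of
the differential of the map $(z,a)\mapsto a$. For a local holomorphic
section $s$ of $\mathcal A$,
\begin{equation}\label{w}
W(z,s(z))=A_z+ds(T_zD).
\end{equation}
In particular, $W(z,\nu(z))=A_z+A_z^\perp$.

\medskip\noindent\emph{Step 2. Passing to infinity along a fiber.}
Fix $(z,a)\in\mathcal A$ and consider $D^t=D-z-ta$ as $t\to\infty$.
These hypersurfaces are periodic, and they contain $0$ by
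(\ref{rule}). Their volumes are locally uniformly bounded by
Proposition \ref{est}(1). By Bishop's theorem \cite{bi}, a sequence of
hypersurfaces with such a volume bound and a common point has a
subsequence that converges, in the local Hausdorff sense, to a
hypersurface. Call the limit $D^\infty$. It is periodic.

Given $w\in W(z,a)$, choose a curve $(z(\tau),a(\tau))$ in
$\mathcal A$ through $(z,a)$ with $a'(0)=w$. By (\ref{rule}),
\[z(1/t)+t\,a(1/t)-z-ta\in D^t,\]
and this point tends to $w$. Hence $D^\infty$ contains the group
$\Gamma=W(z,a)+\Lambda$.

Let $G$ be the smallest analytic subset of $\C^n$ containing $\Gamma$.
Then $G\ne\C^n$. By minimality, $-G=G$ and $G+\Gamma=G$. For $g\in G$
the set $G-g$ contains $\Gamma$, so it contains $G$. Thus $G$ is a
closed subgroup. Since it is analytic, its identity component $G_0$ is
a proper complex subspace, and it contains $W(z,a)$.

The proper subspace $E=G_0\cap\R^n$ of $\R^n$ is the identity
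component of the closed group $G\cap\R^n\supset\Lambda$. So $E$ is
spanned by lattice vectors. Let $V\ne0$ be its orthogonal complement
in $\R^n$, and let $p:\C^n\to V_\C$ be the projection with kernel
$E_\C$. The space $p(G_0)=G_0\cap V_\C$ contains no nonzero real
vector, so it meets its conjugate trivially. Therefore
\begin{equation}\label{half}
\dim_\C p(W(z,a))\le\tfrac12\dim_\R V.
\end{equation}
There are countably many choices of $E$. For each of them,
(\ref{half}) defines an analytic subset of the connected manifold
$\mathcal A$. By Baire's theorem, a single $E\ne\R^n$ works for all
$(z,a)$. We fix it.

\medskip\noindent\emph{Step 3. A constant isotropic subspace.}
The orthogonal space of $p(A_z+A_z^\perp)$ in $V_\C$ is
\[F_z=A_z\cap A_z^\perp\cap V_\C.\]
By (\ref{half}) with $a=\nu(z)$, we have $\dim F_z\ge\frac12\dim V$.
Since $F_z$ is isotropic, equality holds. So the spaces $F_z$ are
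maximal isotropic in $V_\C$, and they form a holomorphic subbundle of
$\mathcal A$. For a local section $s$ of this subbundle, (\ref{w})
gives
\[F_z+ds(T_zD)\subset W(z,s(z))\cap V_\C\subset p(W(z,s(z))).\]
By (\ref{half}), the last space has dimension at most $\dim F_z$. So
$ds(T_zD)\subset F_z$ for every section, and $F_z=F'$ is independent
of $z$. Since $F'$ is tangent to $D^\circ$, the vector $p(\nu)$ is
orthogonal to $F'$. Hence $p(\nu)\in F'$.

\medskip\noindent\emph{Step 4. Induction.}
Put $\nu''=\nu-p(\nu)\in E_\C$. If $\nu''\equiv0$ we are done.
Otherwise, shrink $D^\circ$ and choose real orthonormal coordinates
adapted to $E\oplus V$, with $z_1$ a coordinate on $E_\C$, so that we
may take $P=z_1-g(z_2,\dots,z_n)$. Then $P$ is constant in the
directions of $F'$. If $f_j$ is a unitary basis of $F'$, the Laplacian
of $V_\C$ is $2\sum(\bar f_j\cdot\nabla)(f_j\cdot\nabla)$. It
annihilates $\log P$. As $\Delta\log P=0$, so does the Laplacian of
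$E_\C$.

For $z\in D^\circ$, the set $(D-z)\cap E_\C$ is therefore a
hypersurface of $E_\C$ that is smooth and null minimal near $0$, with
normal $\nu''(z)$ at $0$. It is periodic for the lattice
$\Lambda\cap E$. Apply the induction hypothesis to the irreducible
component through $0$ of its quotient by this lattice. By Proposition
\ref{count}, $\nu''(z)$ lies in a member of the countable family
$\mathcal F(\Lambda\cap E)$. By Baire's theorem, one member $F''$
contains $\nu''(z)$ for an open set of $z$. On this set $\nu$ lies in
the isotropic subspace $F'\oplus F''$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose $\phi$ is stable and nonconstant. Embed $N$ holomorphically in
$\CP^m$. By Proposition \ref{stable}, $\phi:\T\to\CP^m$ is a pseudo
harmonic morphism. It is real analytic, so it extends to a periodic
holomorphic map $\Phi:\Omega_\rho\to\CP^m$ for some $\rho>0$. The
equations (\ref{phm}) persist by analytic continuation. Hence, if a
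hyperplane does not contain the image of $\Phi$, its preimage is a
periodic null minimal hypersurface.

On a small ball $B\subset\R^n$, write $\phi=(u_1,\dots,u_m)$ in an
affine chart. Let $x\in B$ and $b\in\C^m$, and suppose that
\[\nu(x,b)=\sum_kb_k\nabla u_k(x)\]
is nonzero. Then the preimage of the hyperplane
$\sum b_k(w_k-u_k(x))=0$ is regular at $x$, with normal $\nu(x,b)$. By
Proposition \ref{ext}, this preimage extends to a periodic null
minimal hypersurface of $\C^n$. Apply Propositions \ref{gauss} and
\ref{count} to its irreducible component through $x$, taken modulo
$\Lambda$. They show that $\nu(x,b)$ lies in a member of
$\mathcal F(\Lambda)$.

By Baire's theorem and analyticity, a single member contains
$\nu(x,b)$ for all $(x,b)\in B\times\C^m$. By analytic continuation,
it contains $\nabla(f\circ\phi)$ at every point, for every local
holomorphic function $f$. So the span $F$ of all these gradients is
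isotropic.

Write $F\oplus\bar F=V_\C$ with $V\subset\R^n$. A real vector $e$ is
orthogonal to $V$ exactly when $d\phi(e)\equiv0$. These vectors form
the Lie algebra of the closed group of translations preserving $\phi$,
so they are the tangent space of a subtorus $\T_0$. Give $V$ the
complex structure whose space of $(0,1)$-vectors is $F$. Because $F$
is isotropic, this structure is orthogonal, and $d(f\circ\phi)$
vanishes on $F$. So $\phi$ descends to a holomorphic map $\psi$ on
$\T/\T_0$.

Average the pullback of the Fubini-Study form by $\psi$ over all
translations. The result is a constant nonnegative $(1,1)$-form. It is
positive definite, since no nonzero constant vector is annihilated by
$d\psi$ everywhere. Its class is integral after normalization. So
$\T/\T_0$ is an abelian variety, and (1) implies (2).

Assume (2). Let $\omega_V$ be the K\"ahler form of $\T/\T_0$, pulled
back to $\T$, and let $\omega_N$ be that of $N$. For any map
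$\tilde\phi:\T\to N$,
\[\frac12\int_\T|d\tilde\phi|^2\ge\frac12\int_\T|d\tilde\phi|_V|^2
\ge\int_\T\langle\omega_V,\tilde\phi^*\omega_N\rangle,\]
with equality for $\phi$. As in \cite{li}, the right side is a
homotopy invariant because $\omega_V$ is parallel. This proves (3),
and (3) clearly implies (1).
\end{proof}

\begin{proof}[Proof of Theorem B]
The proof that (1) implies (2) used only that $\phi$ is a pseudo
harmonic morphism and that the target embeds holomorphically in
$\CP^m$.
\end{proof}

We finish with the case of a one-dimensional target. A \emph{harmonic
morphism} is a map that pulls back local harmonic functions to
harmonic functions. For maps to a Riemann surface, this is the same as
a pseudo harmonic morphism.

\vskip 10pt \noindent {\bf Theorem C} {\it Every nonconstant harmonic
morphism from $\T$ to a compact Riemann surface is the projection onto
a two-dimensional quotient torus followed by a holomorphic map. In
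particular, every nonconstant stable harmonic map $\T\to S^2$ is an
elliptic function composed with such a projection.} \vskip 10pt

\begin{proof}[Proof of Theorem C]
A compact Riemann surface is projective, so Theorem B applies. Let
$\psi$ be the holomorphic map on $\T/\T_0$ constructed above, and let
$\omega$ be the restriction of the Fubini-Study form to the surface.
We saw that $[\psi^*\omega]$ is a K\"ahler class. Its square is zero
because $\omega\wedge\omega=0$. Hence $\T/\T_0$ has complex dimension
one. The last statement follows from Proposition \ref{stable}.
\end{proof}

For $n=3$, Theorem C recovers the periodic case of the Bernstein
theorem of Baird-Wood \cite{bw1}. In higher dimensions periodicity
cannot be dropped \cite{bw2}. For example,
$u=(w_2-w_1\bar w_3)(w_3+w_1\bar w_2)$ solves (\ref{phm}) on
$\R^6=\C^3$, and its gradients do not span an isotropic subspace.

Theorem B also fails for general compact complex targets. If $g$ is a
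nonconstant elliptic function, then $w_1$, $w_2-g(w_1)\bar w_3$ and
$w_3+g(w_1)\bar w_2$ are, away from the poles of $g$, holomorphic
coordinates for a nonconstant orthogonal complex structure on a flat
six-torus \cite{bsv}. The identity map into this complex manifold is a
pseudo harmonic morphism that is not essentially holomorphic.

\begin{thebibliography}{99}

\bibitem{al} W. K. Allard, \emph{On the first variation of a
varifold}, Ann. of Math. 95 (1972).

\bibitem{be} P. Baird and J. Eells, \emph{A conservation law for
harmonic maps}, Lecture Notes in Math. 894, Springer, 1981.

\bibitem{bw1} P. Baird and J. C. Wood, \emph{Bernstein theorems for
harmonic morphisms from $\R^3$ and $S^3$}, Math. Ann. 280 (1988).

\bibitem{bw2} P. Baird and J. C. Wood, \emph{Hermitian structures and
harmonic morphisms in higher dimensional Euclidean spaces}, Internat.
J. Math. 6 (1995).

\bibitem{bw3} P. Baird and J. C. Wood, \emph{Harmonic Morphisms
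between Riemannian Manifolds}, Oxford University Press, 2003.

\bibitem{bi} E. Bishop, \emph{Conditions for the analyticity of
certain sets}, Michigan Math. J. 11 (1964).

\bibitem{bsv} L. Borisov, S. Salamon and J. Viaclovsky, \emph{Twistor
geometry and warped product orthogonal complex structures}, Duke Math.
J. 156 (2011).

\bibitem{bbbr} D. Burns, F. Burstall, P. de Bartolomeis and J.
Rawnsley, \emph{Stability of harmonic maps of K\"ahler manifolds}, J.
Differential Geom. 30 (1989).

\bibitem{cv} E. Calabi and E. Vesentini, \emph{On compact, locally
symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960).

\bibitem{ch} J. Chen, \emph{Stable harmonic maps into the complex
projective spaces}, J. Differential Geom. 43 (1996).

\bibitem{ls} H. B. Lawson and J. Simons, \emph{On stable currents and
their application to global problems in real and complex geometry},
Ann. of Math. 98 (1973).

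\bibitem{li} A. Lichnerowicz, \emph{Applications harmoniques et
vari\'et\'es k\"ahleriennes}, Symposia Mathematica III, Academic
Press, 1970.

\bibitem{lo} E. Loubeau, \emph{Pseudo harmonic morphisms}, Internat.
J. Math. 8 (1997).

\bibitem{ma} A. Martineau, \emph{\'Equations diff\'erentielles d'ordre
infini}, Bull. Soc. Math. France 95 (1967).

\bibitem{mi} M. J. Micallef, \emph{Stable minimal surfaces in
Euclidean space}, J. Differential Geom. 19 (1984); \emph{Stable
minimal surfaces in flat tori}, Contemp. Math. 49 (1986).

\bibitem{oh} Y. Ohnita, \emph{On pluriharmonicity of stable harmonic
maps}, J. London Math. Soc. 35 (1987).

\bibitem{ps} Y. Peterzil and S. Starchenko, \emph{Algebraic and
o-minimal flows on complex and real tori}, Adv. Math. 333 (2018).

\bibitem{sy} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds
of positive bisectional curvature}, Invent. Math. 59 (1980).

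\bibitem{uy} E. Ullmo and A. Yafaev, \emph{Algebraic flows on abelian
varieties}, J. Reine Angew. Math. 741 (2018).

\bibitem{vi} M. Ville, \emph{Harmonic morphisms from Einstein
4-manifolds to Riemann surfaces}, Internat. J. Math. 14 (2003).

\bibitem{wo} J. C. Wood, \emph{Harmonic morphisms and Hermitian
structures on Einstein 4-manifolds}, Internat. J. Math. 3 (1992).

\end{thebibliography}

\end{document}
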